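\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newlist{paragraphlist}{enumerate}{1}
\setlist[paragraphlist,1]{leftmargin=*,label={\bfseries \arabic*}}

\title{A short proof of Hodge-Riemann relations in degree 1 for non-Archimedean valuations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\SS{\mathbb{S}}
\def\Lam{\Lambda}
\def\cb{{\cal B}}
\def\cd{{\cal D}}
\def\co{{\cal O}}
\def\qed{ Q.E.D. }

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
In \cite{alesker-towards}, Alesker used spherical harmonics to prove the non-mixed Hodge--Riemann relations in degree $1$ for valuations over a non-Archimedean local field. In \cite{alesker-mixed}, the relations were obtained in all degrees by means of M\"obius inversion and the Radon transform.

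We give a shorter proof of the degree $1$ theorem. Directly from the definition of the product, the Hodge--Riemann form is a negative multiple of the energy of the standard ultrametric on projective space. On primitive elements it is therefore a sum of squares, one for each ball. The argument uses neither representation theory nor the Radon transform.
\end{abstract}

\tableofcontents

\section{Introduction}\label{S:intro}
\begin{paragraphlist}

\item The Hodge--Riemann relations are the positivity axiom of a K\"ahler package. Let $A=A_0\oplus\dots\oplus A_n$ be the complexification of a real commutative graded algebra whose top component is an oriented line, and let $\omega\in A_1$ be real. In degree $1$, the non-mixed relations require that
$$-x\cdot\bar x\cdot\omega^{n-2}>0$$
for every non-zero $x\in A_1$ which is primitive, i.e., satisfies $x\cdot\omega^{n-1}=0$. The model for this statement is the Hodge index theorem.

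\item The algebra studied here is attached to an $n$-dimensional vector space $V$ over a non-Archimedean local field $\FF$. Its underlying graded space
$$Val^\infty(V)=\oplus_{i=0}^n Val_i^\infty(V)$$
goes back to Alesker and Bernstein \cite{alesker-bernstein}, and its product was constructed by Alesker \cite{alesker-non-arch}. The top component consists of the Lebesgue measures on $V$ and is oriented by the positive ones. Every lattice $\Lam\subset V$ determines an element $V_{\Lam,1}\in Val_1^\infty(V)$. The definitions are recalled in Section \ref{S:valuations}.

\item Our goal is a simple proof of the main result of \cite{alesker-towards}.
\begin{theorem}[Alesker]\label{T:main}
Let $n\geq 2$, and let $\Lam\subset V$ be any lattice. If $0\ne\phi\in Val_1^\infty(V)$ and $\phi\cdot(V_{\Lam,1})^{n-1}=0$, then
$$Q(\phi):=-\phi\cdot\bar\phi\cdot(V_{\Lam,1})^{n-2}>0.$$
\end{theorem}
The Fourier transform of \cite{alesker-non-arch} turns this into the corresponding statement for the convolution in codegree $1$.

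\item For valuations on convex sets, the Hodge--Riemann relations were conjectured, and proved in a special case, by Kotrbat\'y \cite{kotrbaty}. The general case is due to Bernig, Kotrbat\'y, and Wannerer \cite{bkw}.

We know of two earlier proofs of Theorem \ref{T:main}. Both write $Q$ in terms of the composition of the sine and Radon transforms, and both invoke the theorems that these two transforms are invertible. The original proof \cite{alesker-towards}, modeled on \cite{kotrbaty}, then finds the sign of each eigenvalue using the spherical harmonics of Humphries \cite{humphries}.

The second proof is in \cite{alesker-mixed}, Sections 2--5, where it is attributed to ChatGPT. It truncates the sine kernel, expands it over finite submodules by M\"obius inversion, composes the resulting incidence operators with the Radon transform, and passes to the limit with a uniform lower bound. That paper proves much more than Theorem \ref{T:main}, namely the mixed relations in all degrees. We do not address those here.

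\item Our strategy is to treat $\phi$ and $\bar\phi$ symmetrically. The product of $n$ sine transforms $\cd f_1,\dots,\cd f_n$ of degree $1$ is the integral of the absolute value of a determinant. Averaging over $n-2$ of its columns leaves the distance $d(x,y)$ between the other two in projective space (Lemma \ref{L:form}). This distance is an ultrametric, so its balls of a given radius form a partition. For primitive $\cd f$ this gives (Lemma \ref{L:balls})
$$Q(\cd f)=-c\iint d(x,y)f(x)\overline{f(y)}\,dx\,dy=c'\sum_{\text{balls }B}\mathrm{radius}(B)\,\Big|\int_B f\Big|^2$$
with $c,c'>0$, where balls of radius less than $1$ are summed over. Strict positivity is visible from this formula. The formula also shows that $\cd$ is injective, and hence onto by finite dimensional linear algebra. Thus neither invertibility theorem has to be quoted. From the theory of valuations we take only the construction of the algebra, which is needed to state the theorem.

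\item Lemma \ref{L:balls} is an instance of the known fact that ultrametrics have strictly negative type; see \cite{timan-vestfrid, faver}. Br\"and\'en and Huh used the negative type of ultrametrics to obtain Lorentzian signature for valuated matroids (\cite{branden-huh}, proof of Theorem 3.14), and we borrow that idea.

The closest earlier argument is the one in \cite{alesker-mixed}. For cyclic modules its M\"obius identity (4.6) reduces to the telescoping sum which we use in (\ref{E:telescope}), and its formula (5.1) is also a sum of squares. There the expansion is applied to a kernel between two different Grassmannians, in degree $1$ those of lines and of hyperplanes. What we add is Lemma \ref{L:form}, which puts the form on a single metric space from the start. This removes the Radon transform, the incidence operators and the truncation, and makes the invertibility of $\cd$ a consequence of the proof.

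\item {\bf AI disclosure.} This paper, including the proof, was written by an AI system.

\end{paragraphlist}

\section{Reminder on local fields and projective space.}\label{S:reminder}
\begin{paragraphlist}

\item Let $\co\subset\FF$ be the ring of integers, $\pi$ a generator of its maximal ideal, and $q$ the cardinality of $\co/\pi\co$. The absolute value is normalized by $|\pi|=q^{-1}$. A lattice, i.e., a compact open $\co$-submodule of $V$, is free of rank $n$ (\cite{weil}, Ch.~II, \S 2, Thm.~1). So we may take $V=\FF^n$ and $\Lam=\co^n$, with standard basis $e_1,\dots,e_n$. Put
$$\|x\|=\max_j|x_j|,\qquad \langle x,y\rangle=\sum_j x_jy_j,\qquad \SS=\{x\in\FF^n\mid \|x\|=1\}.$$
The group $G=GL_n(\co)$ preserves the norm and the Lebesgue measure. It acts transitively on $\SS$, because a vector in $\co^n$ with an invertible coordinate is the first column of a matrix in $G$.

Unless another domain is indicated, each variable is integrated over $\SS$, with the Lebesgue measure rescaled to total mass $1$.

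\item For $m\geq 1$ and $x,y\in\SS$, write $x\sim_m y$ if
$$y\equiv ax \pmod{\pi^m}\quad\mbox{ for some } a\in\co^*.$$
This is an equivalence relation with finitely many classes, all of them open. Let $\cb_m$ be the set of classes, and let $W_m$ be the finite dimensional space of functions $\SS\to\CC$ which are constant on each class. Since $\SS$ is compact,
$$W:=\cup_{m\geq 1}W_m$$
is the space of all locally constant functions on the projective space $\SS/\co^*$.

\end{paragraphlist}

\section{Background on valuations.}\label{S:valuations}
\begin{paragraphlist}

\item A valuation of degree $k$ assigns to every $k$-dimensional subspace $E\subset V$ a complex Lebesgue measure on $E$ (\cite{alesker-non-arch}, Section 8). The continuous ones form a Banach space $Val_k(V)$. Those fixed by an open subgroup of $GL(V)$ are called smooth and form $Val_k^\infty(V)$.

We record a valuation of degree $1$ by the function whose value at $x\in\SS$ is the measure of the subset $\co x$ of the line $\FF x$. Then
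$$Val_1^\infty(V)=W,$$
and $V_1:=V_{\Lam,1}$ is, by definition, the constant function $1$. We record a valuation of degree $n$ by the measure of $\co^n$, so that $Val_n^\infty(V)=\CC$ with its usual orientation.

\item For $y_1,\dots,y_k\in\SS$, let $[y_1,\dots,y_k]\in Val_k(V)$ denote the pull-back of the Lebesgue measure $vol$ on $\FF^k$, $vol(\co^k)=1$, under the map
$$F(x)=(\langle x,y_1\rangle,\dots,\langle x,y_k\rangle).$$
It assigns to $E$ the measure $A\mapsto vol(F(A))$, $A\subset E$. In particular,
$$[y](x)=|\langle x,y\rangle|,\qquad [y_1,\dots,y_n]=|\det(y_1,\dots,y_n)|.$$
The sine transform of $f\in W$ is $\cd f=\int[y]f(y)\,dy$, that is,
$$(\cd f)(x)=\int|\langle x,y\rangle|f(y)\,dy.$$

\begin{lemma}\label{L:level}
The function $\cd 1$ is a positive constant, and $\cd(W_m)\subset W_m$ for all $m\geq 1$.
\end{lemma}
{\bf Proof.} For $g\in G$, a change of variable gives
\begin{equation}\label{E:equivariance}
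(\cd f)(gx)=\int|\langle x,y\rangle|\,f((g^t)^{-1}y)\,dy.
\end{equation}
Hence $\cd 1$ is constant, and it is clearly positive.

Let $f\in W_m$. The function $\cd f$ is $\co^*$-invariant, so it suffices to compare its values at points $x,x'\in\SS$ congruent modulo $\pi^m$. Choose $j$ with $x_j\in\co^*$ and put $g=I+x_j^{-1}(x'-x)e_j^t$. Then $gx=x'$ and $g\equiv I\pmod{\pi^m}$. So $g\in G$ and $f((g^t)^{-1}y)=f(y)$ for all $y$. By (\ref{E:equivariance}), $(\cd f)(x')=(\cd f)(x)$. \qed

\item The product is defined in \cite{alesker-non-arch}, Sections 12 and 13, by $\phi\cdot\psi=\Delta^*(\phi\boxtimes\psi)$, where $\Delta\colon V\to V\times V$ is the diagonal. It is bilinear, commutative and associative on $Val^\infty(V)$. The definition makes sense for continuous $\phi$ and smooth $\psi$, and is continuous in $\phi$.

The exterior product $\boxtimes$ of two integrals of pulled-back Lebesgue measures is obtained by integrating the pulled-back product measures (compare formula (14.1) in \cite{alesker-non-arch}). For a second factor of degree $1$, the definition of the product thus reads
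\begin{equation}\label{E:definition}
[y_1,\dots,y_k]\cdot\cd f=\int[y_1,\dots,y_k,y]\,f(y)\,dy.
\end{equation}
By continuity, multiplication by $\cd f$ commutes with integration over $y_1,\dots,y_k$. Applying (\ref{E:definition}) for $k=1,\dots,n-1$, we get for $f_1,\dots,f_n\in W$
\begin{equation}\label{E:product}
\cd f_1\cdot\ldots\cdot\cd f_n=\int_{\SS^n}|\det(y_1,\dots,y_n)|\,f_1(y_1)\cdots f_n(y_n)\,dy_1\cdots dy_n,
\end{equation}
where $\SS^n$ is the Cartesian power of $\SS$.

\end{paragraphlist}

\section{The ultrametric on projective space.}\label{S:ultrametric}
\begin{paragraphlist}

\item For $x,y\in\SS$ define
$$d(x,y)=\min_{a\in\co}\|y-ax\|.$$
This function is $G$-invariant, and its non-zero values are among $1,q^{-1},q^{-2},\dots$. If $\|y-ax\|<1$, then $a\in\co^*$ because $\|y\|=1$. Hence for $m\geq 1$
\begin{equation}\label{E:balls}
d(x,y)\leq q^{-m}\iff x\sim_m y.
\end{equation}
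In other words, $d$ is an ultrametric on $\SS/\co^*$, and $\cb_m$ is the set of its balls of radius $q^{-m}$.

\item The following lemma is the source of positivity.
\begin{lemma}\label{L:balls}
Let $f\in W$ satisfy $\int f=0$. Then
$$-\iint d(x,y)f(x)\overline{f(y)}\,dx\,dy=(q-1)\sum_{m=1}^\infty q^{-m}\sum_{B\in\cb_m}\Big|\int_Bf\Big|^2,$$
and this number is positive if $f\ne 0$.
\end{lemma}
{\bf Proof.} By (\ref{E:balls}),
\begin{equation}\label{E:telescope}
1-d(x,y)=\sum_{m=1}^\infty(q^{1-m}-q^{-m})\sum_{B\in\cb_m}1_B(x)1_B(y).
\end{equation}
Indeed, the inner sum is $1$ if $d(x,y)\leq q^{-m}$ and $0$ otherwise, so the series telescopes. It converges uniformly. Multiply by $f(x)\overline{f(y)}$ and integrate; the constant term contributes $|\int f|^2=0$. This proves the identity.

If $0\ne f\in W_m$, then $f$ is a non-zero constant on some $B\in\cb_m$, and the corresponding term is positive. \qed

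\end{paragraphlist}

\section{The Hodge-Riemann form as an energy.}\label{S:form}
\begin{paragraphlist}

\item We now compute the two products which appear in Theorem \ref{T:main}.
\begin{lemma}\label{L:form}
There are constants $c_1,c_2>0$ such that for all $f,h\in W$
\begin{align}
\cd f\cdot\cd h\cdot V_1^{n-2}&=c_1\iint d(x,y)f(x)h(y)\,dx\,dy,\label{E:energy}\\
\cd f\cdot V_1^{n-1}&=c_2\int f.\label{E:mean}
\end{align}
\end{lemma}
{\bf Proof.} By Lemma \ref{L:level}, $V_1=\cd\kappa$ for a constant $\kappa>0$. By (\ref{E:product}), the left hand side of (\ref{E:energy}) equals $\kappa^{n-2}\iint K(x,y)f(x)h(y)\,dx\,dy$, where
$$K(x,y)=\int_{\SS^{n-2}}|\det(x,y,z_3,\dots,z_n)|\,dz_3\cdots dz_n$$
(for $n=2$ there is no integration). We claim that $K=K(e_1,e_2)\cdot d$.

Both $K$ and $d$ are $G$-invariant, so we may assume that $x=e_1$. Acting by $GL_{n-1}(\co)$ on the last $n-1$ coordinates, we may also assume that $y=ae_1+be_2$ with $a,b\in\co$. Then $d(x,y)=|b|$ and $K(x,y)=|b|K(e_1,e_2)$, which proves the claim. Moreover, $K(e_1,e_2)>0$, since its integrand is continuous, non-negative, and equal to $1$ at $(e_3,\dots,e_n)$. This gives (\ref{E:energy}).

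For (\ref{E:mean}), take $h=\kappa$. The integral $\int d(x,y)\,dy$ does not depend on $x$ by transitivity, and it is positive since $n\geq 2$. \qed

\end{paragraphlist}

\section{Proof of Hodge-Riemann relations in degree 1.}\label{S:proof}
\begin{paragraphlist}

\item {\bf Proof of Theorem \ref{T:main}.} Let $0\ne f\in W$ be such that $\cd f$ is primitive. Then $\int f=0$ by (\ref{E:mean}). Since $\overline{\cd f}=\cd\bar f$, formula (\ref{E:energy}) and Lemma \ref{L:balls} give
$$Q(\cd f)=-c_1\iint d(x,y)f(x)\overline{f(y)}\,dx\,dy>0.$$
In particular, $\cd f=0$ is impossible for $f\ne 0$, because the zero valuation is primitive and $Q(0)=0$. So $\cd$ is injective. By Lemma \ref{L:level} it maps each finite dimensional space $W_m$ into itself, hence onto itself. Thus every non-zero $\phi\in Val_1^\infty(V)=W$ is of the form $\cd f$ with $0\ne f\in W$, and the theorem follows. \qed

\item We end with a comparison with \cite{alesker-towards}. It is not part of the proof.
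\begin{remark}
Theorem 11.7 of \cite{alesker-towards} restates the result as the negativity of $\cd R$ on functions of mean zero. Here $R$ is the Radon transform: $(Rf)(x)$ is the mean of $f$ over $\SS\cap x^\perp$. This version also follows from Lemma \ref{L:balls}.

Indeed, the pairs $x,z\in\SS$ with $\langle x,z\rangle=0$ form a single orbit of the action $(x,z)\mapsto(gx,(g^t)^{-1}z)$ of $G$. They therefore carry a unique invariant probability measure, and $R$ is symmetric. So the kernel of $\cd R$ at $(y,z)$ is the mean of $|\langle x,y\rangle|$ over $x\in\SS\cap z^\perp$. Taking $z=e_1$ and $y=ae_1+be_2$, we see that it is a positive multiple of $|b|=d(z,y)$.
\end{remark}

\end{paragraphlist}

\end{document}
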